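# The depth needed to approximate convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study polytopes built from points by alternating Minkowski sums with convex hulls of pairs. Bakaev, Brunck and Yehudayoff showed that approximating the $n$-simplex arbitrarily well requires depth $\lceil\log_2(n+1)\rceil$. We show that for every $n\ge4$, the depth needed to approximate all convex subsets of the unit ball within a small error $\varepsilon$ is $\Theta(n\log(1/\varepsilon))$, with absolute constants. In dimension three we prove the lower bound $\Omega(\sqrt{\log(1/\varepsilon)})$. We extend the simplex threshold to all 2-neighborly polytopes. We also give explicit three-dimensional polytopes with $2^k$ vertices that are not limits of polytopes of depth less than $k$. This answers a question of Valerdi that was open even for exact representation.

## 1. Introduction

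Logarithms are to base 2, and $B^n$ is the Euclidean unit ball. Write $K*L=\operatorname{conv}(K\cup L)$. Let $\mathcal P_{n,0}$ consist of the one-point subsets of $\mathbb R^n$, and let

$$\mathcal P_{n,d}=\Big\{\sum_{j=1}^s (K_j*L_j):\ s\ge1,\ K_j,L_j\in\mathcal P_{n,d-1}\Big\}.$$

The number of summands is unrestricted. These classes increase with $d$ and are preserved by affine maps and Minkowski sums. The *depth* of a polytope is the least $d$ for which it lies in $\mathcal P_{n,d}$. A polytope with $m$ vertices has depth at most $\lceil\log m\rceil$; we call this the *trivial bound*.

Support functions satisfy $h_{K+L}=h_K+h_L$ and $h_{K*L}=\max(h_K,h_L)$. Thus $\mathcal P_{n,d}$ corresponds to convex networks with $d$ layers of binary max gates and arbitrary width. Requiring every $L_j$ to be a point, at every level, gives a subclass $\mathcal I_{n,d}$. It corresponds to input convex ReLU networks (ICNNs) [3, 4].

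Let $d_H(K,L)=\max_{|u|=1}|h_K(u)-h_L(u)|$ be the Hausdorff distance. We study two quantities.

* The *approximation depth* $\operatorname{ad}(T)$ of a polytope $T$ is the least $d$ such that $T$ is a Hausdorff limit of members of $\mathcal P_{n,d}$.
* $D(n,\varepsilon)$ is the least $d$ such that every nonempty compact convex $K\subseteq B^n$ is within distance $\varepsilon$ of a member of $\mathcal P_{n,d}$.

### Previous results

The main theorem of Bakaev, Brunck and Yehudayoff [1] states that, for $0<d<\lceil\log(n+1)\rceil$, the least "empty corner distance" from $\mathcal P_{n,d}$ to the simplex $\Delta^n$ is $n+1-2^d$. Hence

$$\operatorname{ad}(\Delta^n)=\lceil\log(n+1)\rceil,$$

so simplices can only be trivially approximated. Bakaev and Yehudayoff [2] recast this as the sharp bound $2^d-1$ on the Minkowski asymmetry of a depth-$d$ polytope.

Asymmetry in $\mathbb R^n$ never exceeds $n$, so these results give no obstruction once $2^d\ge n+1$. To my knowledge, $\lceil\log(n+1)\rceil$ was the best known lower bound on $D(n,\varepsilon)$, however small $\varepsilon$ is.

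More was known about *exact* representation. A polytope is *2-neighborly* if any two vertices span an edge. Valerdi [3] proved that such a polytope with $m$ vertices has depth $\lceil\log m\rceil$, so exact depth is unbounded in each dimension $n\ge4$. He also showed that polygons have depth at most 2, which gives $D(2,\varepsilon)\le2$. In dimension three he found polytopes of depth 3 and left open whether depth is bounded. Bakaev, Brunck, Hertrich, Reichman and Yehudayoff [4] proved that exact depth is unbounded in dimension three for the weaker ICNN model.

### New results

**Theorem 1.**

(a) For every $n\ge4$ and $0<\varepsilon\le2^{-100}$,
$$\frac n{125}\log\frac1\varepsilon\ \le\ D(n,\varepsilon)\ \le\ \Big\lceil\frac n2\log\frac9\varepsilon\Big\rceil .$$
The upper bound holds for all $n$ and all $0<\varepsilon<1$.

(b) For every $n\ge6$ and $0<\varepsilon\le1/8$,
$$D(n,\varepsilon)\ \ge\ \frac{n-5}{4}\log\frac1{8\varepsilon}-\log(48\sqrt n).$$

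(c) For every $0<\varepsilon<1$,
$$D(3,\varepsilon)\ \ge\ \frac1{16}\sqrt{\log(1/\varepsilon)}.$$

The upper bound comes from classical approximation by polytopes with few vertices. The lower bounds are new. For fixed $\varepsilon<1/8$, they show that the required depth is linear in $n$. They also show that some fixed depth approximates all convex bodies in $\mathbb R^n$ arbitrarily well if and only if $n\le2$.

The next theorem extends the threshold of [1] from simplices to all 2-neighborly polytopes. It also strengthens Valerdi's theorem from exact representation to approximation.

**Theorem 2.** Every 2-neighborly polytope $T$ with $m\ge3$ vertices has $\operatorname{ad}(T)=\lceil\log m\rceil$.

Quantitatively, let $v_1,\dots,v_m\in B^n$ be its vertices. Suppose that $0<\gamma\le1$ and that vectors $u_{ij}=u_{ji}\in B^n$ satisfy
$$\langle u_{ij},v_i\rangle=\langle u_{ij},v_j\rangle\ge\langle u_{ij},v_k\rangle+\gamma\qquad\text{for all distinct }i,j,k.\tag{1}$$
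If $2^d<m$, then every $Q\in\mathcal P_{n,d}$ satisfies
$$d_H(Q,T)\ge\frac{\gamma^3}{120\,n\,m^3}.$$

In $\mathbb R^3$, a 2-neighborly polytope has at most four vertices. Nevertheless, the trivial bound is sharp there too.

**Theorem 3.** For $m\ge4$, let
$$T_m=\operatorname{conv}\{(4^{-i},16^{-i},64^{-i}):1\le i\le m\}\subset\mathbb R^3 .$$
Then $\operatorname{ad}(T_m)\ge\lfloor\log m\rfloor$. In particular, the depth and the approximation depth of $T_{2^k}$ both equal $k$. Moreover, $T_m$ is not a limit of members of $\mathcal I_{3,d}$ when $d<\lfloor m/2\rfloor$.

The last result concerns inner and outer homothets, which are also used in [1, 2]. Linear depth is necessary even for approximation within an arbitrarily large constant factor.

**Theorem 4.** Let $n\ge2$ and $\Lambda\ge1$, and suppose that
$$2^d<\frac{e^{n/(16\Lambda^2)}}{30\Lambda\sqrt n}.$$
Then there is a centrally symmetric convex body $K\subset\mathbb R^n$, with nonempty interior, such that no $P\in\mathcal P_{n,d}$ both contains a translate of $K$ and is contained in a translate of $\Lambda K$.

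Section 2 proves Theorems 2 and 3. Section 3 proves Theorem 1(a),(b) and Theorem 4. Section 4 proves Theorem 1(c).

## 2. Explicit polytopes

### 2.1 An additive defect

Fix a target polytope $T$ with vertices $v_1,\dots,v_m$ and normal cones
$$N_i=\{u:h_T(u)=\langle u,v_i\rangle\}.$$
Each $N_i$ is a full-dimensional polyhedral cone. Its interior consists of the directions maximized on $T$ only at $v_i$. Choose $u_i\in\operatorname{int}N_i$ and a finite list $U_i$ of vectors in $N_i$.

For any polytope $Q$, let $q_i(Q)$ be the lexicographically largest maximizer of $\langle u_i,\cdot\rangle$ on $Q$. It is a vertex of $Q$. For $S\subseteq[m]$, define
$$\delta_i(Q)=\sum_{u\in U_i}\big(h_Q(u)-\langle u,q_i(Q)\rangle\big),\qquad \delta_S(Q)=\sum_{i\in S}\delta_i(Q).$$
All terms are nonnegative. We use two properties.

**(Sum)** The maps $q_i$ and $\delta_i$ are Minkowski additive. Indeed, $q_i(Q)$ is the maximum of $Q$ in a translation-invariant total order on $\mathbb R^n$.

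**(Hull)** If $Q=K*L$, then each vertex $q_i(Q)$ lies in $K$ or in $L$. Assign $i$ to one of the two sets that contains this vertex. If $i$ is assigned to $K$, then $q_i(K)=q_i(Q)$ and $\delta_i(K)\le\delta_i(Q)$, because $K\subseteq Q$. The same holds for $L$.

### 2.2 Proof of Theorem 2

The proof is a stable version of Valerdi's argument [3], which combines the rigidity of triangles with the pigeonhole principle. After scaling, every 2-neighborly polytope satisfies (1) for some $\gamma>0$. By the trivial bound, it therefore suffices to prove the quantitative statement.

For each $i$, choose distinct $j,k\ne i$ and put $u_i=(u_{ij}+u_{ik})/2$. Then $|u_i|\le1$ and
$$\langle u_i,v_i-v_l\rangle\ge\gamma/2\qquad(l\ne i).\tag{2}$$
Fix an orthonormal basis $W_{ij}=W_{ji}$ of $(v_i-v_j)^\perp$. Let $U_i$ list the vectors
$$u_{ij}\pm\tfrac\gamma2w\qquad(j\ne i,\ w\in W_{ij}).$$
By (1), these lie in $N_i$. There are fewer than $2nm$ of them, and each has norm at most $3/2$.

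For a polytope $Q$, abbreviate $q_i=q_i(Q)$ and write
$$q_i-q_j=\lambda_{ij}(v_i-v_j)+e_{ij},\qquad e_{ij}\perp v_i-v_j.$$
The number $\lambda_{ij}=\lambda_{ji}$ is Minkowski additive in $Q$. For any $u$,
$$|\langle u,q_i-q_j\rangle|\le\big(h_Q(u)-\langle u,q_i\rangle\big)+\big(h_Q(u)-\langle u,q_j\rangle\big).$$
Apply this to the two vectors $u_{ij}\pm\frac\gamma2w$, whose difference is $\gamma w$, and sum over $w\in W_{ij}$. This gives $\gamma|e_{ij}|\le\delta_i+\delta_j$.

For distinct $i,j,k$, take the inner product of the identity $(q_i-q_j)+(q_j-q_k)+(q_k-q_i)=0$ with $u_{jk}$. We obtain
$$(\lambda_{ij}-\lambda_{ik})\langle u_{jk},v_i-v_j\rangle=-\langle u_{jk},e_{ij}+e_{jk}+e_{ki}\rangle .$$
Hence $|\lambda_{ij}-\lambda_{ik}|\le2\gamma^{-2}(\delta_i+\delta_j+\delta_k)$. Any two pairs in a set $S$ are linked by at most two such steps, so
$$|\lambda_{ij}-\lambda_{kl}|\le4\gamma^{-2}\delta_S\qquad\text{for all pairs }\{i,j\},\{k,l\}\subseteq S.\tag{3}$$

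**Claim.** If $Q\in\mathcal P_{n,d}$ and $|S|>2^d$, then $|\lambda_{ij}(Q)|\le4d\gamma^{-2}\delta_S(Q)$ for all distinct $i,j\in S$.

For $d=0$, all $\lambda_{ij}$ vanish. For $d\ge1$, property (Sum) reduces the claim to $Q=K*L$ with $K,L\in\mathcal P_{n,d-1}$. Some $S'\subseteq S$ with $|S'|>2^{d-1}$ is assigned entirely to one side, say $K$. Choose distinct $k,l\in S'$. By (Hull) and induction,
$$|\lambda_{kl}(Q)|=|\lambda_{kl}(K)|\le4(d-1)\gamma^{-2}\delta_{S'}(K)\le4(d-1)\gamma^{-2}\delta_S(Q).$$
Now (3) proves the claim.

Let $Q\in\mathcal P_{n,d}$ with $2^d<m$, and put $\varepsilon=d_H(Q,T)$. Choose $p\in T$ with $|p-q_i|\le\varepsilon$. Then $\langle u_i,v_i-p\rangle\le2\varepsilon$. Write $p$ as a convex combination of the vertices. By (2), the vertices other than $v_i$ have total weight at most $4\varepsilon/\gamma$. Since $T$ has diameter at most 2,
$$|q_i-v_i|\le\varepsilon+8\varepsilon/\gamma\le9\varepsilon/\gamma.$$
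Each term of $\delta_i(Q)$ is therefore at most $\frac32(\varepsilon+9\varepsilon/\gamma)\le15\varepsilon/\gamma$. Hence $\delta_{[m]}(Q)\le30nm^2\varepsilon/\gamma$.

By (1), $|v_1-v_2|\ge\gamma$, so $|\lambda_{12}-1|\le18\varepsilon/\gamma^2$. The claim with $S=[m]$ yields
$$1\le\frac{18\varepsilon}{\gamma^2}+\frac{120\,d\,nm^2\varepsilon}{\gamma^3}\le\frac{120\,nm^3\varepsilon}{\gamma^3}.\qquad\blacksquare$$

**Corollary 5.** For $n\ge4$ and $0<\varepsilon<1$, we have $D(n,\varepsilon)\ge(\log(1/\varepsilon)-39)/15$.

*Proof.* Orthogonal projection shows that $D(n,\varepsilon)\ge d:=D(4,\varepsilon)$. Also $d\ge1$, since the unit ball is at distance at least 1 from every one-point set. Put
$$m=2^{d+1},\qquad t_i=i/m,\qquad v_i=\tfrac12(t_i,t_i^2,t_i^3,t_i^4)\in B^4.$$
Let $16u_{ij}$ be the vector of nonconstant coefficients of $-(t-t_i)^2(t-t_j)^2$. The absolute values of these coefficients sum to at most 16, so $|u_{ij}|\le1$. Condition (1) holds with $\gamma=m^{-4}/32$. Theorem 2 gives $\varepsilon\ge2^{-24}m^{-15}=2^{-15d-39}$. $\blacksquare$

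### 2.3 Proof of Theorem 3

Put $t_i=4^{-i}$ and $v_i=(t_i,t_i^2,t_i^3)$. Identify a direction $u$ with the polynomial $\langle u,(t,t^2,t^3)\rangle$, modulo constants. The polynomial $-(t-t_i)^2$ shows that $v_i$ is a vertex of $T_m$.

Our substitute for neighborliness is the property
$$(N_i+N_j)\cap\operatorname{int}N_k\ne\emptyset\qquad(i<j<k).\tag{4}$$
It is inspired by Villanger's example, reported by Tverberg [5], of disjoint planar segments no two of which can be separated by a line from two others.

To prove (4), let $a=t_i$, $b=t_j$ and $c=t_k$. Then $a\ge4b$ and $b>c>0$. Define
$$\tau=\frac{(a-c)(a+c-4b)}{2(b-c)}>0,\qquad\beta=\tau+2(a-c)>0.$$
Comparing coefficients gives
$$-t(t-a)^2-\beta(t-b)^2=-(t-c)^2(t+\tau)+\text{constant}.$$
On $t>0$, the two terms on the left are maximized at $a$ and $b$ respectively. The right side is maximized only at $c$. This proves (4).

Choose any $u_i\in\operatorname{int}N_i$, and let $U_i$ generate the cone $N_i$. Below, $C$ denotes constants that may depend on $m$, $d$ and these choices, but not on $Q$. By sublinearity of $h_Q$, every fixed $u\in N_i$ has a constant $C_u$ such that
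$$0\le h_Q(u)-\langle u,q_i\rangle\le C_u\,\delta_i(Q)\qquad\text{for all polytopes }Q.$$

Let $i<j<k$. Fix $w=w'+w''\in N_k$ with $w'\in N_i$ and $w''\in N_j$. Since $h_Q(w)\le h_Q(w')+h_Q(w'')$,
$$0\le h_Q(w)-\langle w,q_j\rangle\le\langle w',q_i-q_j\rangle+C_{w'}\delta_i+C_{w''}\delta_j.$$
We also have $0\le h_Q(w)-\langle w,q_k\rangle\le C_w\delta_k$. Subtracting these two expressions bounds $|\langle w,q_k-q_j\rangle|$.

The cone $N_i+N_j$ is convex and full-dimensional. So the set in (4) has nonempty interior, and we can let $w$ run over a fixed basis of $\mathbb R^3$. Thus every polytope $Q$ satisfies
$$|q_k-q_j|\le C\big(|q_i-q_j|+\delta_i+\delta_j+\delta_k\big)\qquad(i<j<k).\tag{5}$$

**Claim.** Suppose that $Q\in\mathcal P_{3,d}$ and $|S|\ge2^{d+1}$, or that $Q\in\mathcal I_{3,d}$ and $|S|\ge2d+2$. If $k<l$ are the two largest elements of $S$, then $|q_k(Q)-q_l(Q)|\le C\delta_S(Q)$.

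The case $d=0$ is trivial. For $d\ge1$, property (Sum) and the triangle inequality reduce the claim, with no loss in the constant, to $Q=K*L$ with $K,L$ from the previous level. We first find $i<j$ in $S\setminus\{l\}$ such that
$$|q_i(Q)-q_j(Q)|\le C\delta_S(Q).\tag{6}$$

* In the first case, $|S\setminus\{l\}|\ge2^{d+1}-1$. At least $2^d$ of these indices are assigned to the same side. Induction and (Hull) give (6).
* In the second case, $L$ is a point and $|S\setminus\{l\}|\ge2d+1$. If two of these indices are assigned to $L$, then (6) holds with left side zero. Otherwise at least $2d$ are assigned to $K$, and induction and (Hull) again give (6).

Since $j\le k<l$, inequalities (5) and (6) bound both $|q_k-q_j|$ and $|q_l-q_j|$ by $C\delta_S(Q)$. This proves the claim.

Finally, suppose that polytopes $Q_\nu$ converge to $T_m$. Every limit point of $q_i(Q_\nu)$ maximizes $\langle u_i,\cdot\rangle$ on $T_m$. Therefore $q_i(Q_\nu)\to v_i$, and hence $\delta_i(Q_\nu)\to0$. If all $Q_\nu$ lay in $\mathcal P_{3,d}$ with $2^{d+1}\le m$, or in $\mathcal I_{3,d}$ with $2d+2\le m$, the claim would give $v_{m-1}=v_m$. This contradiction proves the lower bounds. The equality for $m=2^k$ follows from the trivial bound. $\blacksquare$

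## 3. The optimal order in dimension at least four

### 3.1 Correlation with random signs

Fix unit vectors $x_1,\dots,x_N\in\mathbb R^n$. For a class $\mathcal G$ of functions, its Rademacher complexity is
$$R(\mathcal G)=\mathbb E_\sigma\sup_{g\in\mathcal G}\sum_{i=1}^N\sigma_i g(x_i),$$
where the $\sigma_i$ are independent uniform signs. It is additive under sums of classes. It is unchanged by negating the class or taking its convex hull.

We use the contraction lemma [6, Lemma 26.9]: *if $\varphi:\mathbb R\to\mathbb R$ is 1-Lipschitz, then $R(\{\varphi\circ g:g\in\mathcal G\})\le R(\mathcal G)$.* Since $\max(f,g)=\frac12(f+g)+\frac12|f-g|$, it implies
$$R(\{\max(f,g):f,g\in\mathcal G\})\le2R(\mathcal G).\tag{7}$$

Layer-by-layer estimates of $R$ are standard for networks with bounded weights [7], and they have been used to prove approximation lower bounds for such networks [8]. Our model has no bound on the weights. Mean width takes its place, because it is Minkowski additive and monotone under inclusion.

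Put $w(P)=\mathbb E\,h_P(G)$, where $G$ is a standard Gaussian vector. This functional is translation invariant, and $w(B^n)\le\sqrt n$. If $0,p\in P$, then
$$w(P)\ge w([0,p])=|p|/\sqrt{2\pi}.\tag{8}$$

**Lemma 6.** The class $\mathcal H_d=\{h_P:P\in\mathcal P_{n,d},\ 0\in P,\ w(P)\le1\}$ satisfies
$$R(\mathcal H_d)\le(2^{d+1}-2)\sqrt{2\pi N}\le5.1\cdot2^d\sqrt N.$$

*Proof.* Let $\mathcal L$ be the class of linear functions of norm at most $\sqrt{2\pi}$. Then
$$R(\mathcal L)=\sqrt{2\pi}\;\mathbb E\Big|\sum_i\sigma_ix_i\Big|\le\sqrt{2\pi N}.$$

Let $d\ge1$ and $h_P\in\mathcal H_d$, with $P=\sum_j(K_j*L_j)$. Write $0=\sum_jp_j$ with $p_j\in K_j*L_j$, and translate the $j$th summand by $-p_j$. Now every summand contains 0. The mean widths of the summands add up to at most 1, and a summand of mean width zero is $\{0\}$. After rescaling the other summands, $h_P$ is a convex combination of the zero function and functions $h_{K*L}$ with
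$$K,L\in\mathcal P_{n,d-1},\qquad0\in K*L,\qquad w(K*L)=1.$$

For such a pair, choose $p\in K$. Applying (8) to $K*L$ gives $|p|\le\sqrt{2\pi}$. Also $w(K-p)\le1$. Thus
$$h_K=h_{K-p}+\langle p,\cdot\rangle\in\mathcal H_{d-1}+\mathcal L.$$
The same class contains $h_L$ and the zero function. By (7),
$$R(\mathcal H_d)\le2R(\mathcal H_{d-1})+2\sqrt{2\pi N}.$$
Since $\mathcal H_0=\{0\}$, the lemma follows. $\blacksquare$

### 3.2 Proof of Theorem 1(b)

Let $x_1,\dots,x_N$ be a maximal set of unit vectors with pairwise distances at least $\rho=\sqrt{8\varepsilon}$. Then $\langle x_i,x_j\rangle\le1-4\varepsilon$ for $i\ne j$.

The balls $x_i+\rho B^n$ cover the unit sphere. The part of the sphere in one such ball lies on the boundary of $B^n\cap(x_i+\rho B^n)$. By monotonicity of surface area for convex bodies, it makes up at most a $\rho^{n-1}$ fraction of the sphere. Hence
$$N\ge(8\varepsilon)^{-(n-1)/2}.$$

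Let $d=D(n,\varepsilon)$. For each $\sigma\in\{\pm1\}^N$, choose $P_\sigma\in\mathcal P_{n,d}$ within distance $\varepsilon$ of
$$K_\sigma=\operatorname{conv}\big(\{0\}\cup\{x_i:\sigma_i=1\}\big).$$
We have $h_{P_\sigma}(x_i)\ge1-\varepsilon$ if $\sigma_i=1$, and $h_{P_\sigma}(x_i)\le1-3\varepsilon$ otherwise. Thus $\sigma_i\big(h_{P_\sigma}(x_i)-(1-2\varepsilon)\big)\ge\varepsilon$. Summing and averaging gives
$$\mathbb E_\sigma\sum_i\sigma_ih_{P_\sigma}(x_i)\ge\varepsilon N.$$

Each $P_\sigma$ lies in $\frac98B^n$ and contains a point of norm at most $\varepsilon$. So $h_{P_\sigma}$ is the sum of a member of $\frac98\sqrt n\,\mathcal H_d$ and a linear function of norm at most $\varepsilon$. By Lemma 6,
$$\varepsilon N\le\tfrac98\cdot5.1\cdot2^d\sqrt{nN}+\varepsilon\sqrt N\le6\cdot2^d\sqrt{nN}.$$
Therefore $2^d\ge(8\varepsilon)^{-(n-5)/4}/(48\sqrt n)$. $\blacksquare$

### 3.3 Proof of Theorem 1(a)

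Put $t=\log(1/\varepsilon)\ge100$. For $n=4,5$, Corollary 5 gives
$$D(n,\varepsilon)\ge0.61\,t/15\ge nt/125.$$
For $n\ge6$, we have $(n-5)/4\ge n/24$ and $\log(48\sqrt n)\le2n$. Part (b) then gives
$$D(n,\varepsilon)\ge\frac{0.97\,nt}{24}-\frac{nt}{50}\ge\frac{nt}{50}.$$

For the upper bound we recall the argument of Dudley and of Bronshtein and Ivanov [9]. Let $K\subseteq B^n$ be compact and convex, let $0<\varepsilon<1$, and put $\eta=2\sqrt\varepsilon$. By a volume comparison, the sphere of radius 2 has an $\eta$-net $Y$ with
$$|Y|\le(1+4/\eta)^n\le(9/\varepsilon)^{n/2}.$$
Let $P\subseteq K$ be the convex hull of the nearest points in $K$ to the points of $Y$.

Given a unit vector $u$, let $p$ maximize $\langle u,\cdot\rangle$ on $K$. Choose $s\ge1$ so that $y=p+su$ has norm 2. Take $y'\in Y$ with $|y-y'|\le\eta$, and let $p'$ be its nearest point in $K$. Since $\langle y'-p',p-p'\rangle\le0$,
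$$s\langle u,p-p'\rangle\le\langle y-y',p-p'\rangle-|p-p'|^2\le\eta^2/4=\varepsilon.$$
Thus $d_H(P,K)\le\varepsilon$, and the trivial bound finishes the proof. $\blacksquare$

### 3.4 Proof of Theorem 4

Take a maximal set of unit vectors $x_1,\dots,x_N$ with $|\langle x_i,x_j\rangle|\le1/(2\Lambda)$ for $i\ne j$. For a unit vector $u$ and $0\le t<1$, the spherical cap $\{x:\langle x,u\rangle\ge t\}$ has normalized measure at most $e^{-nt^2/2}$ [10, Lemma 2.2]. Maximality therefore gives $N\ge\frac12e^{n/(8\Lambda^2)}$. Put
$$K_\sigma=\operatorname{conv}\Big(\tfrac1{2\Lambda}B^n\cup\{\pm x_i:\sigma_i=1\}\Big).$$

Suppose that for every $\sigma$ some $P_\sigma\in\mathcal P_{n,d}$ lies between translates of $K_\sigma$ and $\Lambda K_\sigma$. Replace $P_\sigma$ by $\frac12(P_\sigma+(-P_\sigma))$, which also belongs to $\mathcal P_{n,d}$. Then $K_\sigma\subseteq P_\sigma\subseteq\Lambda K_\sigma$.

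It follows that $h_{P_\sigma}\in\Lambda\sqrt n\,\mathcal H_d$ and $\sigma_i(h_{P_\sigma}(x_i)-\frac34)\ge\frac14$. Lemma 6 gives $N/4\le5.1\,\Lambda\,2^d\sqrt{nN}$. Hence
$$e^{n/(16\Lambda^2)}\le\sqrt{2N}\le30\Lambda\sqrt n\,2^d,$$
contrary to the hypothesis. $\blacksquare$

## 4. A rate in dimension three

We now prove Theorem 1(c). Let $\mathcal F_d$ be the class of functions $z\mapsto h_P(z,1)$ on $\mathbb R^2$, with $P\in\mathcal P_{3,d}$. Thus $\mathcal F_0$ consists of the affine functions, and $\mathcal F_d$ consists of finite sums of functions $\max(f,g)$ with $f,g\in\mathcal F_{d-1}$. Throughout this section, $f,g,h$ are maxima of finitely many affine functions.

The idea is as follows. On each vertical line, all but one of the creases of $\max(f,g)$ can be charged to creases of $f$ and $g$. One strong crease per line cannot follow a rapidly oscillating pattern of prescribed slopes. We use a target with $d$ nested levels of such patterns.

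### 4.1 Oscillation and crease mass

Let $I=[-1,1]^2$, so that $2I=[-2,2]^2$. Define
$$\omega(h)=\frac14\sum_{z\in\{-2,2\}^2}h(z)-h(0).$$
Let $J_h=\partial_y^+h-\partial_y^-h\ge0$ be the jump of the vertical derivative. Define the measure
$$\mu_h(E)=\int_{\mathbb R}\ \sum_{y:\,(x,y)\in E}J_h(x,y)\,dx.$$
Both $\omega(h)$ and $\mu_h$ are nonnegative and additive in $h$. Both vanish when $h$ is affine.

A *crease point* is a point in the relative interior of a nonvertical edge between two maximal regions on which $h$ is affine. Apart from finitely many values of $x$, every point with $J_h>0$ is a crease point. If the edge has slope $s$, the subdifferential at that point is a segment of the form
$$[\,p,\ p+J_h\cdot(-s,1)\,].\tag{9}$$

**Lemma 7.**

(i) After subtracting a supporting affine function at 0, all subgradients of $h$ at points of $I$ have norm at most $4\omega(h)$.

(ii) If $f\le h$, with equality at some point of $I$, then $\omega(f)\le5\omega(h)$.

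(iii) For $r>0$, the crease points in $I$ with slope $|s|>r$ have $\mu_h$-measure at most $16\omega(h)/r^2$.

*Proof.* Subtract the supporting affine function from $h$, and also from $f$ in (ii). Then $h\ge0=h(0)$, and the values of $h$ at the corners of $2I$ sum to $4\omega(h)$. By convexity, $0\le h\le4\omega(h)$ on $2I$. The unit disc about any point of $I$ lies in $2I$, which gives (i).

For (ii), suppose that $f(z)=h(z)$ with $z\in I$. Then
$$0\le2f(z)\le f(0)+f(2z)\le f(0)+4\omega(h).$$
The average of $f$ over the corners of $2I$ is at most $\omega(h)$, so (ii) follows.

For (iii), along an edge of slope $s\ne0$ the horizontal derivative jumps by $|s|J_h$, and $|dy|=|s|\,|dx|$. By (i), the horizontal jumps on each horizontal section of $I$ sum to at most $8\omega(h)$. Integrating over $y$ gives $\int_I s^2\,d\mu_h\le16\omega(h)$, which implies (iii). $\blacksquare$

### 4.2 One level

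Fix an integer $r\ge2$, and put
$$M=r^5,\qquad\rho=\frac1{2M},\qquad a=\frac\rho{20},\qquad b=\frac a{4r^3}.$$
Let $\Sigma=\{0,\dots,M-1\}^2$. For $v=(i,j)\in\Sigma$, define
$$z_v=(i\rho,j\rho),\qquad s_i=\frac{i\bmod r^2}{r^2},\qquad A_v(x,y)=z_v+(ax,\ s_iax+by).$$

The parallelogram $A_v(2I)$ lies in the disc of radius $\rho/4$ about $z_v$. These discs are disjoint and lie in $I$. We call $\bigcup_jA_{(i,j)}(I)$ *column $i$*. The columns project onto disjoint intervals of length $2a$ on the $x$-axis, ordered by $i$.

The map $A_v$ sends slope $s$ to slope $s_i+s/(4r^3)$. Also $J_{h\circ A_v}=b\,J_h\circ A_v$, so
$$\mu_h(A_vE)=\frac ab\,\mu_{h\circ A_v}(E).\tag{10}$$

**Lemma 8.** Let $h=\max(f,g)$ and $V\subseteq\Sigma$. Then
$$\sum_{v\in V}\mu_h(A_vI)\le\mu_f(I)+\mu_g(I)+\frac{24}r\Big(\omega(h)+\frac ab\sum_{v\in V}\omega(h\circ A_v)\Big).$$
The term $\mu_f(I)$ may be omitted if $f<h$ throughout $I$. The same holds for $g$.

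*Proof.* If $f<h$ throughout $I$, then $h=g$ near $I$, and the left side is at most $\mu_g(I)$. This proves the final assertions.

Call a crease point of $h$ in column $i$ *aligned* if its slope is within $1/(4r^2)$ of $s_i$. By (10) and Lemma 7(iii), the nonaligned crease points in $A_vI$ have measure at most $16r^{-2}(a/b)\,\omega(h\circ A_v)$. It remains to bound the total measure of the aligned points by $\mu_f(I)+\mu_g(I)+24\omega(h)/r$.

Put $L=4\omega(h)$. Subtract a common affine function from $f,g,h$ so that all subgradients of $h$ on $I$ have norm at most $L$. We may assume that $L>0$, since otherwise $\mu_h(I)=0$. Let $J^*(x)$ be the largest value of $J_h$ at an aligned point with first coordinate $x$, or zero if there is none. Thus $J^*\le2L$.

*Step 1: all but one jump on each vertical line.* Fix $x\in[-1,1]$. For $|y|\le1$, each one-sided derivative $\partial_y^\pm h(x,y)$ lies in
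$$[\partial_y^-f(x,-1),\ \partial_y^+f(x,1)]\ \cup\ [\partial_y^-g(x,-1),\ \partial_y^+g(x,1)].$$
The open jump intervals $(\partial_y^-h(x,y),\partial_y^+h(x,y))$ are pairwise disjoint and have their endpoints in this union. A jump interval not contained in the union must contain the entire gap between its two parts. So there is at most one such jump interval.

The sum of the aligned jumps is therefore at most $J^*(x)$ plus the lengths of the two displayed intervals. Integrating over $x$ gives
$$\mu_h(\text{aligned points})\le\mu_f(I)+\mu_g(I)+\int_{-1}^1J^*(x)\,dx.\tag{11}$$

*Step 2: few columns contain a strong aligned crease.* Call a column *heavy* if it contains an aligned point with $J_h\ge2L/r$. Choose one such point in each heavy column. By (9), its subdifferential meets both boundary lines of one of the $2r$ strips
$$\{p\in\mathbb R^2:\ kL/r\le p_2\le(k+1)L/r\},\qquad k=-r,\dots,r-1.$$
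Assign the column to one such strip.

Fix a strip, and let $i_1<\dots<i_N$ be the columns assigned to it. The chosen subdifferential in column $i_t$ meets the lower and upper boundary lines at points with first coordinates $\xi_t,\eta_t\in[-L,L]$ respectively.

Subgradients $p,p'$ at points $z,z'$ satisfy $\langle p-p',z-z'\rangle\ge0$. Apply this to subgradients on the same boundary line, whose second coordinates are equal. It shows that both $(\xi_t)$ and $(\eta_t)$ are nondecreasing. By (9), the chosen crease in column $i_t$ has slope $\theta_t=(\xi_t-\eta_t)r/L$. Hence
$$\sum_t|\theta_{t+1}-\theta_t|\le4r.$$

If $i_{t+1}\not\equiv i_t\pmod{r^2}$, alignment gives $|\theta_{t+1}-\theta_t|\ge1/(2r^2)$. This happens at most $8r^3$ times. Otherwise $i_{t+1}-i_t\ge r^2$, which happens at most $M/r^2=r^3$ times. Therefore $N\le9r^3+1\le10r^3$.

Summing over the strips, there are at most $20r^4$ heavy columns. Their total width is at most $20r^4\cdot2a=1/r$. Outside their projections, $J^*\le2L/r$. Consequently
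$$\int_{-1}^1J^*(x)\,dx\le\frac{2L}r+\frac{4L}r=\frac{24\omega(h)}r.$$
Together with (11), this proves the lemma. $\blacksquare$

### 4.3 Many levels

For a word $w=v_1\cdots v_k\in\Sigma^k$, put $A_w=A_{v_1}\circ\dots\circ A_{v_k}$. The empty word gives the identity. Using (10), define
$$m_w(h)=\mu_h(A_wI)=(a/b)^k\mu_{h\circ A_w}(I),\qquad\omega_w(h)=(a/b)^k\omega(h\circ A_w).$$
For a set $V$ of words, let $\widehat V$ be the set of all their prefixes, including the empty prefix and the words themselves.

**Lemma 9.** If $h\in\mathcal F_d$ and $V\subseteq\Sigma^d$, then
$$\sum_{w\in V}m_w(h)\le\frac{3\cdot10^d}r\sum_{w\in\widehat V}\omega_w(h).$$

*Proof.* We prove the inequality with $c_d$ in place of $3\cdot10^d$, where $c_0=0$ and $c_d=10c_{d-1}+24$. This suffices because $c_d=\frac83(10^d-1)$.

For $d=0$ the left side vanishes. For $d\ge1$, both sides are additive in $h$. So we may assume that $h=\max(f,g)$ with $f,g\in\mathcal F_{d-1}$.

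Let $W$ be the set of prefixes of length $d-1$ of words in $V$. Let $W_f$ consist of those $w\in W$ for which $f=h$ somewhere in $A_wI$, and define $W_g$ likewise. For each $w\in W$, apply Lemma 8 to $h\circ A_w$ and the set $\{v:wv\in V\}$. Multiplying by $(a/b)^{d-1}$ and summing over $w$ gives
$$\sum_{w\in V}m_w(h)\le\sum_{w\in W_f}m_w(f)+\sum_{w\in W_g}m_w(g)+\frac{24}r\sum_{w\in W\cup V}\omega_w(h).$$

If $w'$ is a prefix of $w\in W_f$, then $A_wI\subseteq A_{w'}I$. Lemma 7(ii) therefore gives $\omega_{w'}(f)\le5\omega_{w'}(h)$. By induction,
$$\sum_{w\in W_f}m_w(f)\le\frac{5c_{d-1}}r\sum_{w\in\widehat V}\omega_w(h).$$
The same bound holds for $g$. Adding the three contributions gives the constant $10c_{d-1}+24$. $\blacksquare$

### 4.4 The target

Put $\lambda=b\rho/16=1/(5120\,r^{13})$. For $v\in\Sigma$, let
$$\ell_v(z)=|z|^2-|z-z_v|^2.$$
This function is affine, with gradient $2z_v$. Define convex piecewise affine functions by
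$$H_0(x,y)=|y|,\qquad H_{k+1}=\max_{v\in\Sigma}\big(\ell_v+\lambda H_k\circ A_v^{-1}\big).$$

**Lemma 10.** Each $H_k$ is 2-Lipschitz and satisfies $H_k(0)=0$. On $A_v(2I)$, the maximum defining $H_{k+1}$ is attained by the term indexed by $v$.

*Proof.* The first assertion holds for $H_0$. Assume it for $H_k$. The linear part of $A_v^{-1}$ is $(X,Y)\mapsto(X/a,(Y-s_iX)/b)$, which has norm at most $2/b$. Hence $G_v=\lambda H_k\circ A_v^{-1}$ is $(\rho/4)$-Lipschitz and vanishes at $z_v$. Since $2|z_v|+\rho/4\le\sqrt2+1/4<2$, the function $H_{k+1}$ is 2-Lipschitz.

If $z\in A_v(2I)$ and $v'\ne v$, then $|z-z_v|\le\rho/4$ and $|z-z_{v'}|\ge3\rho/4$. Therefore
$$\ell_v(z)-\ell_{v'}(z)=|z-z_{v'}|^2-|z-z_v|^2\ge\tfrac\rho2\big(|z-z_{v'}|+|z-z_v|\big)\ge|G_{v'}(z)|+|G_v(z)|.$$
So the term indexed by $v$ attains the maximum at $z$. Taking $v=(0,0)$ and $z=0$ gives $H_{k+1}(0)=0$. $\blacksquare$

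Iterating Lemma 10 shows that for $w\in\Sigma^k$ and $k\le d$,
$$H_d\circ A_w=\lambda^kH_{d-k}+\text{an affine function}\qquad\text{on }2I.\tag{12}$$

**Proposition 11.** Let $d\ge1$ and $r=2^{14d+4}$. No $h\in\mathcal F_d$ satisfies $|h-H_d|\le\lambda^d/4$ on $2I$.

*Proof.* Suppose that $h$ does. Lemma 10 gives $\omega(H_j)\le4\sqrt2$ for all $j$. By (12), for $w\in\Sigma^k$ and $k\le d$,
$$\omega(h\circ A_w)\le4\sqrt2\,\lambda^k+\lambda^d/2\le7\lambda^k.$$

Now let $w\in\Sigma^d$ and $\phi=h\circ A_w$. For $|x|\le1$, equation (12) gives
$$\phi(x,1)+\phi(x,-1)-2\phi(x,0)\ge2\lambda^d-\lambda^d=\lambda^d.$$
By convexity, the left side is at most $\sum_{|y|\le1}J_\phi(x,y)$. Thus $\mu_\phi(I)\ge2\lambda^d$.

There are $M^{2k}$ words of length $k$, and $\kappa:=M^2\lambda a/b=1/1280$. Lemma 9 with $V=\Sigma^d$ gives
$$2\kappa^d\le\frac{3\cdot10^d}r\cdot7\sum_{k=0}^d\kappa^k\le\frac{22\cdot10^d}r.$$
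Hence $r\le11\cdot12800^d<2^{14d+4}$, a contradiction. $\blacksquare$

In particular, ICNNs of any fixed depth and arbitrary width are not dense among the Lipschitz convex functions on a square.

### 4.5 Proof of Theorem 1(c)

Let $d=\lfloor\frac1{16}\sqrt{\log(1/\varepsilon)}\rfloor$. It suffices to show that $D(3,\varepsilon)>d$. For $d=0$, the unit ball shows this, since $\varepsilon<1$. So assume that $d\ge1$, and take $r=2^{14d+4}$. Then $\lambda\ge2^{-182d-65}$, and
$$\varepsilon\le2^{-256d^2}\le\lambda^d/144.$$

On $2I$, the function $H_d$ is the maximum of those affine functions $\langle p,z\rangle+c$ that agree with it on a nonempty open subset of $2I$. By Lemma 10, they satisfy $|p|\le2$ and $|c|\le8\sqrt2$. Let $T$ be the convex hull of the corresponding points $(p,c)\in\mathbb R^3$. Then $T\subseteq12B^3$, and $h_T(z,1)=H_d(z)$ on $2I$.

Suppose that $P\in\mathcal P_{3,d}$ is within distance $\varepsilon$ of $T/12$. Since $|(z,1)|\le3$ on $2I$,
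$$|h_{12P}(z,1)-H_d(z)|\le36\varepsilon\le\lambda^d/4\qquad(z\in2I).$$
This contradicts Proposition 11. $\blacksquare$

## 5. What remains open

In dimension three, the order of $D(3,\varepsilon)$ lies between $\sqrt{\log(1/\varepsilon)}$ and $\log(1/\varepsilon)$, and we have not determined it. When both $n$ and $1/\varepsilon$ tend to infinity, Theorem 1 places $D(n,\varepsilon)/(n\log(1/\varepsilon))$ between $1/4-o(1)$ and $1/2+o(1)$. The sharp constant is also open.
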